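# Knuth–Bendix constraint solving with subterm coefficients is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle constraint solving for the two features of the transfinite Knuth–Bendix order. With subterm coefficients the problem is undecidable, already for one fixed order with natural weights and for two inequalities in three variables. With ordinal weights and no coefficients the existential theory is NP-complete, even when the order is part of the input.

## 1 Introduction

An ordering constraint asks for ground terms that satisfy given inequalities. Such constraints arise in ordered completion and superposition, where an inference can be discarded if its ordering conditions have no solution. They can be solved in NP for lexicographic path orders with a total precedence [2, 14] and for the classical Knuth–Bendix order [7, 8].

Ludwig and Waldmann [11] added two features to the Knuth–Bendix order. *Ordinal weights* put all terms containing certain symbols above all other terms, as hierarchic superposition requires. *Subterm coefficients* multiply the weights of arguments, so that definitions which duplicate a variable can be oriented. The result is known as the transfinite Knuth–Bendix order [10, 19]. To our knowledge, decidability of its constraints was not known for either feature.

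We show that the two features behave differently. Subterm coefficients make constraint solving undecidable. The proof does not depend on how terms of equal weight are compared, so it also covers linear polynomial orders and the weighted path orders built on them. Ordinal weights alone leave the problem in NP.

Section 2 gives the definitions and states the results. Section 3 encodes counter machines by one linear equation on the weights of three terms. Section 4 reduces constraints without coefficients to linear Diophantine inequalities. Section 5 derives the main theorems and shows that two inequalities are needed for undecidability. Section 6 treats related work and open problems.

## 2 Preliminaries

Let $\Sigma$ be a finite signature with at least one constant. Weights are vectors in $\mathbb N^d$, added componentwise and ordered lexicographically. This covers all ordinal weights. Indeed, finitely many ordinals use finitely many exponents in their Cantor normal forms, and natural sums act componentwise on the coefficients. For $d=1$ we speak of *natural weights*.

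**Definition 2.1.** A *weight function* gives each $g\in\Sigma$ a weight $w(g)\in\mathbb N^d$ and each argument position $i$ of $g$ a *subterm coefficient* $\psi(g,i)\in\{1,2,\dots\}$. Constants have nonzero weight, and at most one unary symbol has weight $0$. The weight of a ground term is
$$|g(t_1,\dots,t_k)|=w(g)+\psi(g,1)|t_1|+\dots+\psi(g,k)|t_k|.$$

We reserve the letter $f$ for the unary symbol of weight $0$, if there is one. A *precedence* is a total order $\gg$ on $\Sigma$ in which $f$, if present, is greatest.

**Definition 2.2.** For ground terms $s=g(s_1,\dots,s_k)$ and $t=h(t_1,\dots,t_l)$, the *transfinite Knuth–Bendix order* has $s\succ t$ if one of the following holds:

1. $|s|>|t|$;
2. $|s|=|t|$ and $g\gg h$;
3. $|s|=|t|$, $g=h$, and $s_i\succ t_i$ for the first $i$ with $s_i\ne t_i$.

This is a total order. It is *without coefficients* if all $\psi(g,i)$ equal $1$. A *constraint* is a conjunction of atoms $s\succ t$ and $s=t$. A *solution* to a quantifier-free formula is a substitution of ground terms over $\Sigma$ that makes it true.

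Call a relation $\succ$ on ground terms *compatible* with a weight function if $|s|>|t|$ implies $s\succ t$, and $s\succ t$ implies $|s|\ge|t|$. The order of Definition 2.2 is compatible. So are the polynomial order defined by $|s|>|t|$ and the weighted path order [20] over the same interpretation.

Our main results are the following.

> **Theorem 5.1.** There is a fixed weight function, with positive natural weights, such that for every compatible relation $\succ$ the solvability of constraints $s_1\succ s_2\wedge s_2\succ s_3$ in three variables is undecidable.

> **Theorem 5.4.** Solvability of quantifier-free formulas in a transfinite Knuth–Bendix order without coefficients is NP-complete. It remains in NP when the signature, the weights and the precedence are part of the input.

Both proofs translate ordering constraints into linear conditions on weights, as Korovin and Voronkov [8] did for the classical order. The outcome then depends on which weights are attained by terms. Without coefficients, the attained weights have a linear description. With coefficients, the weight of a unary term is a numeral in a mixed radix. We will see that the equation $x=y+2z$ between three such numerals can check a whole computation.

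## 3 From counter machines to an equation on weights

We start from a standard consequence of the results of Minsky [12] and Conway [3].

**Lemma 3.1.** There are positive integers $m$ and $\gamma_r,\mu_r$ $(1\le r\le m)$ such that the function on positive integers defined by
$$G(r+mk)=\gamma_r+\mu_rk\qquad(k\ge0)$$
satisfies $G(1)=1$, and it is undecidable whether a given $n$ has an iterate $G^j(n)=1$.

*Proof.* Fix a two-counter machine for which halting from a given configuration is undecidable. Let its states be $1,\dots,S$, let $1$ be its halting state, and let it empty both counters before halting.

Write each positive integer as $S(u-1)+q$ with $u\ge1$ and $1\le q\le S$. A configuration with state $q$ and counters $c_1,c_2$ is represented by taking $u=2^{c_1}3^{c_2}$. One step changes $q$ and multiplies $u$ by one of $1,2,3,\frac12,\frac13$. The choice depends only on $q$ and $u\bmod 6$. Let $G$ perform this step, and let it fix all numbers with $q=1$. Then $G$ has the required form with $m=6S$, and the halting configuration is represented by $1$. ∎

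### Three automata

We use four letters: $A$ and $\hat A$ of *type* $A$, and $B$ and $\hat B$ of *type* $B$. The letters $\hat A,\hat B$ are *marked*. Put
$$U=\bigcup_{r=1}^m \hat A A^{r-1}B^{\gamma_r}(A^mB^{\mu_r})^*,\qquad 
V=\bigcup_{r=1}^m \hat B B^{r-1}A^{\gamma_r}(B^mA^{\mu_r})^*.$$
A word of $U$ has $n$ letters of type $A$ and $G(n)$ letters of type $B$ for some $n\ge1$, and every $n\geq1$ occurs. The same holds for $V$ with the types exchanged. In these words only the first letter is marked.

Fix finite automata $\mathcal A_1,\mathcal A_2,\mathcal A_3$ for the languages
$$L_1=(\hat AA^*\hat BB^*)^+,\qquad L_2=U^+,\qquad L_3=A^+V^*\hat B .$$
We take them with disjoint state sets and without empty transitions. Each $\mathcal A_k$ has one initial state $\iota_k$, and every state lies on an accepting path. In $\mathcal A_3$ exactly two transitions leave $\iota_3$, and both read $A$. One is a loop $\alpha$. The other, $\alpha'$, leads to a state from which $V^*\hat B$ is accepted.

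The first automaton will list an orbit of $G$ as the lengths of alternating segments. The other two will check alternate steps of that orbit.

### The weight function

Add one further state $\bot$, belonging to none of the automata, and let $N$ be the total number of states. Give the states distinct *codes* $c(q)\in\{10^2,\dots,10^{N+1}\}$, and put
$$e=10,\qquad E=10^{N+2},\qquad M=10^{N+3}.$$
By Dirichlet's theorem, choose distinct primes $p_A,p_B\equiv1\pmod M$. Put $D=Mp_Ap_B$.

The signature has three kinds of symbols. Each symbol $\sigma$ is also given a *source* state and a *digit* $\delta(\sigma)$.

1. Each transition $\sigma$ from $q$ to $q'$ is a unary symbol with source $q$. Its coefficient $\psi(\sigma)$ is $Dp_A$ or $Dp_B$, according to the type of its letter. Its digit is $0$ if the letter is unmarked, $2e$ if $\sigma$ reads $\hat B$ in $\mathcal A_1$, and $e$ otherwise. Its weight is
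$$w(\sigma)=\delta(\sigma)-c(q)+\psi(\sigma)c(q').$$

2. Each final state $q$ gives a constant $\kappa_q$ with source $q$. Its digit is $3E$ in $\mathcal A_1$ and $E$ in $\mathcal A_2,\mathcal A_3$. Its weight is $\delta(\kappa_q)-c(q)$.

3. There are unary symbols $u^+,u^-$ with coefficient $M$, and a binary symbol $h$ with coefficients $M$ and $2M$. All three have source $\bot$ and digit $0$. Their weights are
$$w(h)=M^2-c(\bot),\qquad w(u^\pm)=w(h)+M\bigl(c(\iota_1)-c(\iota_2)-2c(\iota_3)\pm1\bigr).$$

All these weights are positive and even.

For a state $q$ and a ground term $t$, put $\operatorname{val}(q,t)=c(q)+|t|$. For a transition $\sigma$ from $q$ to $q'$, and for a final state $q$, respectively, we have
$$\operatorname{val}(q,\sigma(t))=\delta(\sigma)+\psi(\sigma)\operatorname{val}(q',t),\qquad \operatorname{val}(q,\kappa_q)=\delta(\kappa_q).\tag{1}$$
All coefficients are multiples of $M$. So if $t$ is any ground term whose head $\sigma$ has source $q'$, and $q$ is any state, then
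$$\operatorname{val}(q,t)\equiv c(q)-c(q')+\delta(\sigma)\pmod M.\tag{2}$$

Variables will range over all ground terms, most of which do not describe paths. The next lemma excludes the unwanted ones.

**Lemma 3.2.** For $k=1,2,3$, let $q_k$ be a state of $\mathcal A_k$ and let $s_k$ be a ground term with head $\sigma_k$. Suppose that
$$\operatorname{val}(q_1,s_1)\equiv\operatorname{val}(q_2,s_2)+2\operatorname{val}(q_3,s_3)\pmod M.$$
Then each $\sigma_k$ has source $q_k$, and $(\delta(\sigma_1),\delta(\sigma_2),\delta(\sigma_3))$ is one of
$$(0,0,0),\qquad(e,e,0),\qquad(2e,0,e),\qquad(3E,E,E).$$

*Proof.* Let $q_k'$ be the source of $\sigma_k$. Apply (2) and move everything to one side. We obtain a combination of distinct powers of $10$ below $M$ that is divisible by $M$.

Its coefficients have absolute value at most $9$: each of the three terms contributes at most $1$ to a code, at most $2$ to $e$ and at most $3$ to $E$, but the bound for $E$ needs a closer look. Before we know the sources, each of the three heads could have digit $3E$. The coefficient of $E$ then lies between $-9$ and $3$, so the bound holds there too.

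Hence all coefficients vanish, since the lowest nonzero one would have to be divisible by $10$. Thus $\delta(\sigma_1)=\delta(\sigma_2)+2\delta(\sigma_3)$, and in the free abelian group on the states,
$$q_1-q_1'=(q_2-q_2')+2(q_3-q_3').$$
The states $q_1,q_2,q_3$ are distinct. If $q_3'\ne q_3$, the coefficient of $q_3$ is at most $0$ on the left and at least $1$ on the right. So $q_3'=q_3$. The coefficient of $q_1$ on the right is then at most $0$, which gives $q_1'=q_1$, and hence $q_2'=q_2$.

Therefore $\sigma_k$ belongs to $\mathcal A_k$. It follows that $\delta(\sigma_1)\in\{0,e,2e,3E\}$ and $\delta(\sigma_2),\delta(\sigma_3)\in\{0,e,E\}$. Only the four listed triples satisfy the equation on digits. ∎

The following is the main lemma of this section.

**Lemma 3.3.** For $n\ge1$, the following are equivalent.

(a) $G^j(n)=1$ for some $j$.

(b) There are ground terms $t_1,t_2,t_3$, with $t_3$ of the form $\alpha^{n-1}(\alpha'(t))$, such that
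$$\operatorname{val}(\iota_1,t_1)=\operatorname{val}(\iota_2,t_2)+2\operatorname{val}(\iota_3,t_3).\tag{3}$$

Moreover, the terms in (b) can be chosen to contain only transitions and constants.

*Proof.* Number the symbols of a term from the root, starting at $0$. Suppose that the first $i$ symbols of $t_k$ form a path of $\mathcal A_k$ from $\iota_k$. Let $a_k(i)$ and $b_k(i)$ count the letters of types $A$ and $B$ on this path. The product of its coefficients is
$$P_k(i)=D^i\,p_A^{a_k(i)}\,p_B^{b_k(i)}.$$
Since $a_k(i)+b_k(i)=i$, two such products at the same position are equal as soon as one of the two counts agrees.

Call a position $i$ *matched* if all three paths continue with a transition at $i$ and one of the following holds.

- (M0) None of the three letters is marked.
- (MA) Paths 1 and 2 read $\hat A$, path 3 reads an unmarked letter, and $P_1(i)=P_2(i)$.
- (MB) Paths 1 and 3 read $\hat B$, path 2 reads an unmarked letter, and $P_1(i)=P_3(i)$.

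Suppose that all positions below $i$ are matched. Let $q_k$ be the state reached by path $k$, let $s_k$ be the remaining subterm of $t_k$, and put $V_k=\operatorname{val}(q_k,s_k)$. Expand (3) using (1). The digits at each matched position cancel, so (3) is equivalent to
$$P_1(i)V_1=P_2(i)V_2+2P_3(i)V_3.\tag{4}$$

**(a) implies (b).** Put $n_i=G^i(n)$. Since $G(1)=1$, there is an odd $j$ with $n_j=1$. Form three words.

- The first is $\hat AA^{n_0-1}\hat BB^{n_1-1}\cdots\hat AA^{n_{j-1}-1}\hat BB^{n_j-1}$.
- The second is a product of words of $U$ with letter counts $(n_0,n_1),(n_2,n_3),\dots,(n_{j-1},n_j)$.
- The third is $A^{n_0}$, followed by words of $V$ with letter counts $(n_1,n_2),\dots,(n_{j-2},n_{j-1})$, followed by $\hat B$.

Let $t_k$ be an accepting path for the $k$th word, terminated by the constant of its final state. The three words have the same length $\ell$, and all positions below $\ell$ are matched. The products $P_k(\ell)$ coincide, so (4) at $i=\ell$ reduces to $3E=E+2E$.

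**(b) implies (a).** Assume that all positions below $i$ are matched, so that (4) holds. Each $P_k(i)/M^i$ is congruent to $1$ modulo $M$. Dividing (4) by $M^i$ therefore gives $V_1\equiv V_2+2V_3\pmod M$, and Lemma 3.2 applies to the heads of $s_1,s_2,s_3$. We consider its four cases.

*Digits $(0,0,0)$.* Condition (M0) holds.

*Digits $(e,e,0)$.* We must show that $P_1(i)=P_2(i)$. This is clear for $i=0$. Otherwise path 1, which reads a prefix of a word of $L_1$, has just completed a segment $\hat BB^*$. Let $i'<i$ be the first position of that segment. Condition (MB) holds at $i'$, so
$$a_3(i)\ge a_3(i')=a_1(i')=a_1(i).$$
By (1), $V_3$ is divisible by $p_A$. The numbers $V_1$ and $V_2$ are congruent to $e$ modulo $p_A$, so they are not. The exponents of $p_A$ in the three terms of (4) are thus
$$i+a_1(i),\qquad i+a_2(i),\qquad \text{more than } i+a_1(i).$$
This forces $a_2(i)=a_1(i)$. Hence (MA) holds.

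*Digits $(2e,0,e)$.* Path 1 has just completed a segment $\hat AA^*$, starting at some $i'<i$. Condition (MA) at $i'$ gives
$$b_2(i)\ge b_2(i')=b_1(i')=b_1(i).$$
Now $V_2$ is divisible by $p_B$, while $V_1$ and $2V_3$ are not. Comparing the exponents of $p_B$ in (4) gives $b_3(i)=b_1(i)$. Hence (MB) holds.

*Digits $(3E,E,E)$.* All three terms end, and all three paths are accepting. The last letter of path 3 is $\hat B$, so (MB) holds at $i-1$ and $P_1(i)=P_3(i)$. Equation (4) reads $3P_1(i)=P_2(i)+2P_3(i)$, so $P_2(i)=P_1(i)$ as well.

Terms are finite, so by induction the last case is eventually reached. Let $n_0,\dots,n_j$ be the lengths of the segments of path 1.

The marks of path 2 occur exactly at the letters $\hat A$ of path 1. At these positions, and at the end, the two paths have equal letter counts. The marks divide path 2 into words of $U$. Hence $n_{l+1}=G(n_l)$ for every even $l<j$.

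In the same way, the factors of path 3 between consecutive marks are words of $V$. This gives $n_{l+1}=G(n_l)$ for every odd $l<j$.

Finally, the first mark of path 3 is at position $n$, and its last mark is its last letter. So $n_0=n$ and $n_j=1$. ∎

## 4 From constraints to linear Diophantine inequalities

In this section all coefficients are $1$ and $d$ is arbitrary. The order is part of the input, with arities in unary and weights in binary. Let $a\ge1$ bound the arities.

A ground term is *reduced* if its head is not $f$. Every ground term is uniquely $f^m(t)$ with $t$ reduced, and we call $t$ its *core*. If there is no symbol $f$, all exponents below are required to be $0$. The arguments of a reduced term have strictly smaller weight than the term. For reduced $s,t$ we have $f^m(s)\succ f^{m'}(t)$ exactly when
$$|s|>|t|,\quad\text{or}\quad |s|=|t|\text{ and }m>m',\quad\text{or}\quad |s|=|t|,\ m=m'\text{ and }s\succ t.\tag{5}$$

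By a *linear formula* we mean an existential formula of Presburger arithmetic. Equality and lexicographic comparison of weight vectors are expressed by short linear formulas.

**Lemma 4.1.** There is a nondeterministic algorithm, polynomial in $N$ and the size of the order, that outputs linear formulas in a variable $W\in\mathbb N^d$ with the following property. There are at least $N$ reduced terms of weight $W$ if and only if $W$ satisfies some output.

*Proof.* Call $c\in\mathbb N^\Sigma$ *balanced* if $\sum_g(\operatorname{arity}(g)-1)c_g=-1$. Its *size* is $l=\sum_g c_g$, and its weight is $\sum_g c_gw(g)$. The vector of symbol counts of any term is balanced. By the cycle lemma [17], a balanced vector is the vector of symbol counts of exactly
$$T(c)=(l-1)!\Big/\prod_g c_g!$$
terms.

Suppose first that $f$ is absent. If some $c_g\ge l-1$, then $T(c)=1$. If $l\ge4$ and all $c_g\le l-2$, the symbols can be split into two groups with totals $k$ and $l-k$, where $2\le k\le l-2$. Then $T(c)\ge\binom lk/l\ge(l-1)/2$.

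Guess $r\le N$, and write a formula asserting the existence of $r$ distinct balanced vectors of weight $W$. For each vector choose one of three options.

1. Add nothing, and count $1$.
2. Fix it to a guessed balanced value of size at most $2N+1$, and count $T(c)$.
3. Require $l\ge2N+2$ and all $c_g\le l-2$, and count $N$.

Output the formula if the counts add up to at least $N$. No option counts more than $T(c)$, and some option always counts at least $\min(N,T(c))$. This proves the claim.

Now suppose that $f$ is present. If some reduced nonconstant term has weight $W$, then infinitely many do, because $f$ can be inserted above an argument. Such a term exists exactly when there is a balanced vector over $\Sigma\setminus\{f\}$ of size at least $2$ and weight $W$. Output either this condition, or the condition that $N$ guessed distinct constants all have weight $W$. ∎

Let $\varphi$ be a quantifier-free formula with $n$ distinct subterms.

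**Definition 4.2.** A *scheme* for $\varphi$ consists of the following data.

1. A finite set of *nodes* is arranged in disjoint *lists*. Each list is cut into consecutive *rows*, and each row is *open* or *closed*.
2. Each node $v$ of a closed row has a *head* $g_v\ne f$ and *argument nodes* $v_1,\dots,v_k$, where $k$ is the arity of $g_v$.
3. Each subterm $s$ of $\varphi$ is assigned a node $\nu(s)$ of the first list. If $s=f(s')$, then $\nu(s)=\nu(s')$. If $s=g(s_1,\dots,s_k)$ with $g\ne f$, then $\nu(s)$ lies in a closed row and has head $g$ and argument nodes $\nu(s_1),\dots,\nu(s_k)$.

A scheme has the following unknowns: a weight $W_v\in\mathbb N^d$ for each node, an exponent $m_{v,i}$ for each argument position of a closed node, and an exponent $m_s$ for each subterm of $\varphi$.

For nodes $u,v$ in one list, let $\mathrm{Eq}(m,u;m',v)$ say that $u=v$ and $m=m'$. Let $\mathrm{Gt}(m,u;m',v)$ be condition (5), with $W_u,W_v$ in place of $|s|,|t|$ and with "$u$ precedes $v$" in place of $s\succ t$. For nodes in different lists both formulas are false. The *system* of the scheme has six parts.

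- (S1) Every $W_v$ is nonzero. For closed $v$, $W_v=w(g_v)+\sum_iW_{v_i}$.
- (S2) In each list, weights are constant on rows and strictly decrease from row to row.
- (S3) If $v$ immediately follows $u$ in a closed row, then either $g_u\gg g_v$, or $g_u=g_v$ and for some $i$,
$$\mathrm{Gt}(m_{u,i},u_i;m_{v,i},v_i)\wedge\bigwedge_{j<i}\mathrm{Eq}(m_{u,j},u_j;m_{v,j},v_j).$$
- (S4) For an open row with $N$ nodes, there are at least $N$ reduced terms of its weight.
- (S5) If $s=f(s')$, then $m_s=m_{s'}+1$. If $s=g(s_1,\dots,s_k)$ with $g\ne f$, then $m_s=0$ and $m_{\nu(s),i}=m_{s_i}$ for all $i$.
- (S6) The formula $\varphi$ holds when $s=t$ is replaced by $\mathrm{Eq}(m_s,\nu(s);m_t,\nu(t))$ and $s\succ t$ by $\mathrm{Gt}(m_s,\nu(s);m_t,\nu(t))$.

**Lemma 4.3.** If the system of some scheme is solvable, then so is $\varphi$.

*Proof.* We assign to each node a reduced term $\tau(v)$ of weight $W_v$. On an open row, use (S4) to assign distinct terms in decreasing order. For closed $v$, put
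$$\tau(v)=g_v\bigl(f^{m_{v,1}}(\tau(v_1)),\dots,f^{m_{v,k}}(\tau(v_k))\bigr).$$
This is well defined because (S1) gives $W_{v_i}<W_v$.

We show by induction on $W_u$ that $\tau(u)\succ\tau(v)$ whenever $u$ precedes $v$ in a list. For different rows this follows from (S2). In an open row it holds by construction. In a closed row it suffices to treat adjacent nodes. Their argument nodes have smaller weights, so by induction and (5), the formulas in (S3) express the true comparisons of the arguments. The claim follows from Definition 2.2.

Consequently $\mathrm{Eq}$ and $\mathrm{Gt}$ are exact for all nodes in a common list. Define $x\theta=f^{m_x}(\tau(\nu(x)))$ for each variable $x$. By (S5), $s\theta=f^{m_s}(\tau(\nu(s)))$ for every subterm $s$ of $\varphi$. By (S6), $\theta$ solves $\varphi$. ∎

The counting argument in the next proof adapts the treatment of "red" variables in [8].

**Lemma 4.4.** If $\varphi$ is solvable, then some scheme with $O(an^2)$ nodes has a solvable system.

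*Proof.* Let $\theta$ be a solution, and let $T_0$ be the set of cores of the terms $s\theta$, where $s$ ranges over the subterms of $\varphi$. Call $s\theta$ *rigid* if $s$ is not a variable and its head is not $f$. The cores of the arguments of a rigid term belong to $T_0$.

Let $\beta_1>\dots>\beta_r$ be the weights of the rigid terms, so that $r\le n$. We enlarge $T=T_0$ in $r$ stages.

At stage $j$, let $R_j$ be the set of terms of weight $\beta_j$ currently in $T$. For $t=g(t_1,\dots,t_k)\in R_j$ and $1\le i\le k$, call $\pi=(g,t_1,\dots,t_{i-1})$ the $i$th *stem* of $t$. If $\pi$ is also a stem of a rigid term in $R_j$, put the core of $t_i$ into $T$. Otherwise put it into a separate set $T_{j,\pi}$. All these cores have weight below $\beta_j$, so the rows $R_1,\dots,R_j$ never change again.

Each $t\in R_j$ adds at most one new element to $T$. To see this, take the last $i$ for which the $i$th stem of $t$ belongs to a rigid term. Then $t_1,\dots,t_{i-1}$ are arguments of that term, and their cores already lie in $T_0$.

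By induction, after stage $j$ the set $T\setminus(R_1\cup\dots\cup R_j)$ has at most $n$ elements. Hence each $R_j$ has at most $n$ elements, the final set $T$ has at most $n(n+1)$, and the sets $T_{j,\pi}$ have at most $an^2$ in total.

Let the first list be $T$, and let the other lists be disjoint copies of the nonempty sets $T_{j,\pi}$. Sort each list by $\succ$ and cut it into rows by weight. The closed rows are $R_1,\dots,R_r$. The $i$th argument node of a term in a closed row is the core of its $i$th argument, in the list into which that core was put. Let $\nu(s)$ be the core of $s\theta$ in the first list. This is a scheme.

Give all unknowns their actual values. Only (S3) needs comment. Suppose that two terms of $R_j$ have the same head and first differ at argument $i$. Their first $i$ stems coincide, so their corresponding argument nodes up to position $i$ lie in common lists. The required formulas $\mathrm{Eq}$ and $\mathrm{Gt}$ therefore hold. ∎

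## 5 Main results

**Theorem 5.1.** There is a fixed weight function, with positive natural weights, such that for every compatible relation $\succ$ the solvability of constraints $s_1\succ s_2\wedge s_2\succ s_3$ in three variables is undecidable.

*Proof.* Take the weight function of Section 3. For $n\ge1$, consider the constraint
$$u^+(x)\ \succ\ h\bigl(y,\alpha^{n-1}(\alpha'(z))\bigr)\ \succ\ u^-(x).$$
For a ground substitution, let $t_1,t_2,t_3$ be the instances of $x$, $y$ and $\alpha^{n-1}(\alpha'(z))$. Put
$$\Delta=\operatorname{val}(\iota_1,t_1)-\operatorname{val}(\iota_2,t_2)-2\operatorname{val}(\iota_3,t_3).$$
By the choice of the weights,
$$|u^\pm(t_1)|-|h(t_2,t_3)|=M(\Delta\pm1).$$
If $\Delta=0$, the three weights strictly decrease, and the constraint holds. Conversely, if the constraint holds, compatibility gives $-1\le\Delta\le1$. All weights and codes are even, so $\Delta=0$.

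By Lemma 3.3, the constraint is solvable exactly when some iterate $G^j(n)$ equals $1$. This is undecidable by Lemma 3.1. ∎

In particular, constraint solving is undecidable for a fixed Knuth–Bendix order with subterm coefficients, whatever its precedence. It is also undecidable for a fixed linear polynomial order and a fixed weighted path order.

Lemma 3.3 also gives a statement that involves no order.

**Corollary 5.2.** There is a signature of unary symbols and constants, with a fixed weight function, for which the following is undecidable. Given integers $k$ and $l$, are there ground terms $x,y,z$ with $|x|=|y|+k|z|+l$?

*Proof.* Keep only the transitions and constants of Section 3. The weight of $\alpha^{n-1}(\alpha'(z))$ is an affine function of $|z|$ whose coefficients are computable from $n$. So equation (3) has the stated form, and Lemma 3.3 applies. ∎

The order in Theorem 5.1 has natural weights and no symbol $f$. For such orders the number of inequalities cannot be lowered.

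**Proposition 5.3.** For a Knuth–Bendix order with subterm coefficients, natural weights and no unary symbol of weight $0$, solvability of a single inequality $s\succ t$ is decidable.

*Proof.* If $\Sigma$ has only constants, the problem is finite. Otherwise the weights of terms are unbounded. Proper subterms have smaller weight, so the terms below any given weight form a computable finite set.

We recurse on the number of variables and then on the size of the inequality. Write $|s\theta|-|t\theta|=k+\sum_xk_x|x\theta|$. There are three cases.

1. Some $k_x$ is positive. Then the inequality is solvable.
2. No $k_x$ is positive and some $k_x$ is negative. Then every solution has $|x\theta|\le k$. Try the finitely many values for this $x$.
3. All $k_x$ are zero. If $k\ne0$, its sign gives the answer.

It remains to treat the third case with $k=0$, where the two weights are always equal. If one side is a variable, it occurs in the other side and must be equal to it, so there is no solution. If the heads differ, the precedence gives the answer.

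If the heads agree, the inequality is solvable exactly when, for some $i$, the first $i-1$ pairs of arguments have an idempotent most general unifier $\mu$ and $s_i\mu\succ t_i\mu$ is solvable. Either $\mu$ eliminates a variable, or it is the identity and the size decreases. ∎

**Theorem 5.4.** Solvability of quantifier-free formulas in a transfinite Knuth–Bendix order without coefficients is in NP, even when the order is part of the input. For every fixed signature with at least two symbols it is NP-complete.

*Proof.* Guess a scheme of the size given by Lemma 4.4, and use Lemma 4.1 to express each condition (S4). The result is a linear formula of polynomial size. Satisfiability of such formulas is in NP [15]. Lemmas 4.3 and 4.4 show that the procedure is correct.

For hardness, fix a constant $c$. There is a ground term different from $c$, so independent atoms $x_i=c$ can serve as propositional variables. ∎

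## 6 Related work and open problems

The Knuth–Bendix order goes back to [7]. Korovin and Voronkov [8] proved that its existential theory is NP-complete for a fixed signature and fixed natural weights. Section 4 follows their method of eliminating the heaviest terms first and then counting terms of a given weight. Theorem 5.4 extends their result to ordinal weights and to orders given in the input. They also solved single inequalities in polynomial time [9]. Zhang, Sipma and Manna [21] proved the full first-order theory of the classical order decidable.

The transfinite order is due to Ludwig and Waldmann [11]. Kovács, Moser and Voronkov [10] determined which ordinals it needs. Winkler, Zankl and Middeldorp [19] showed that finite weights suffice for orienting a finite rewrite system. Replacing ordinal weights by finite ones changes the order on ground terms, so this does not decide constraints.

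The closest undecidability result is that of Mitterwallner, Middeldorp and Thiemann [13]. They show that one cannot decide whether a rule is oriented by *some* linear interpretation, or by *some* Knuth–Bendix order with subterm coefficients. Their unknowns are the weights and coefficients. In Theorem 5.1 these are fixed, and the unknowns are ground terms.

For path orders, Comon [2] and Nieuwenhuis [14] give decidability and NP-completeness under a total precedence. Endrullis [4] shows undecidability for partial precedences, using negated inequalities. Our constraints contain no negation, and the order can be total.

Encoding counters by products of different multipliers has precedents. Boker and Hefetz [1] use it for discounted-sum automata with several discount factors. Quartz, Shevchenko, De Sterck and Liu [16] encode counter machines by $2\times2$ integer matrices to prove mortality undecidable. In our setting all maps have integer coefficients and are expanding, so membership in the set of weights is decidable. The undecidability comes from adding two weights.

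Sets of integers generated by linear operations were studied by Klarner and Rado [5]. Corollary 5.2 shows that a single linear equation over one such set can be undecidable. It also limits decision procedures for algebraic data types with recursive measures [18], since one linear measure on lists is enough for undecidability.

Two questions remain open here. The first is whether ordering constraints with coefficients are decidable when all symbols are unary or constant and the weights are natural. Our constraint uses a binary symbol to add weights. Without it, the problem is close to Klarner's question on free semigroups of integer affine maps [6]. The second is whether the full first-order theory is decidable for ordinal weights without coefficients.

## References

1. U. Boker and G. Hefetz. On the comparison of discounted-sum automata with multiple discount factors. *FoSSaCS*, 2023.
2. H. Comon. Solving symbolic ordering constraints. *Int. J. Found. Comput. Sci.* 1(4), 1990.
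3. J. H. Conway. Unpredictable iterations. *Proc. Number Theory Conference*, Boulder, 1972.
4. J. Endrullis. Resolving RTA open problem #24: LPO and RPO constraint satisfiability are undecidable for non-total precedences. arXiv:2612.30337, 2026.
5. D. A. Klarner and R. Rado. Arithmetic properties of certain recursively defined sets. *Pacific J. Math.* 53, 1974.
6. D. A. Klarner, J.-C. Birget and W. Satterfield. On the undecidability of the freeness of integer matrix semigroups. *Int. J. Algebra Comput.* 1, 1991.
7. D. E. Knuth and P. B. Bendix. Simple word problems in universal algebras. In *Computational Problems in Abstract Algebra*, 1970.
8. K. Korovin and A. Voronkov. Knuth–Bendix constraint solving is NP-complete. *ACM Trans. Comput. Log.* 6(2), 2005. arXiv:cs/0207068.
9. K. Korovin and A. Voronkov. Verifying orientability of rewrite rules using the Knuth–Bendix order. *RTA*, 2001.
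10. L. Kovács, G. Moser and A. Voronkov. On transfinite Knuth–Bendix orders. *CADE*, 2011.
11. M. Ludwig and U. Waldmann. An extension of the Knuth–Bendix ordering with LPO-like properties. *LPAR*, 2007.
12. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
13. F. Mitterwallner, A. Middeldorp and R. Thiemann. Linear termination is undecidable. *LICS*, 2024.
14. R. Nieuwenhuis. Simple LPO constraint solving methods. *Inf. Process. Lett.* 47, 1993.
15. C. H. Papadimitriou. On the complexity of integer programming. *J. ACM* 28, 1981.
16. T. Quartz, I. O. Shevchenko, H. De Sterck and J. Liu. Mortality is undecidable for $2\times2$ integer matrices. arXiv:2611.06562, 2026.
17. G. N. Raney. Functional composition patterns and power series reversion. *Trans. Amer. Math. Soc.* 94, 1960.
18. P. Suter, M. Dotta and V. Kuncak. Decision procedures for algebraic data types with abstractions. *POPL*, 2010.
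19. S. Winkler, H. Zankl and A. Middeldorp. Ordinals and Knuth–Bendix orders. *LPAR*, 2012.
20. A. Yamada, K. Kusakari and T. Sakabe. A unified ordering for termination proving. *Sci. Comput. Program.* 111, 2015.
21. T. Zhang, H. B. Sipma and Z. Manna. The decidability of the first-order theory of Knuth–Bendix order. *CADE*, 2005.
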